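\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\dbar}{\overline\partial}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title{Thin Stein domains and holomorphic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Forstneri\v c and Slapar that a
homotopy class of maps from a Stein manifold to a complex manifold acquires a
holomorphic representative after a deformation of the Stein structure. One
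argument covers all dimensions and all compact Hausdorff families of maps, and
it leaves the smooth structure of a Stein surface unchanged. Eliashberg's model
handlebodies are replaced by a single explicit function of the distance to a
stable disc, and only scalar functions have to be approximated.
\end{abstract}
\maketitle

\section{Introduction}
A complex manifold is \emph{Stein} precisely when it carries a smooth strongly
plurisubharmonic exhaustion function \cite{G2}. The purpose of this paper is to
give a simple proof of the following result.

\begin{theorem}\label{Main1}
Let $(X,J)$ be a Stein manifold, $Y$ a complex manifold, $P$ a compact
Hausdorff space, and $f\colon X\times P\to Y$ a continuous map. There are a
smooth path $J_t$ $(t\in[0,1])$ of Stein structures on $X$, with $J_0=J$, and a
continuous map $\wt f\colon X\times P\to Y$, homotopic to $f$, such that
$\wt f(\cdot,p)$ is $J_1$-holomorphic for every $p\in P$.
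\end{theorem}

For homogeneous and, more generally, elliptic targets, the Oka principle of
Grauert \cite{G1} and Gromov \cite{Gr} shows that $J$ can be kept fixed. For
general targets it cannot, as one sees already for maps between annuli.
Theorem \ref{Main1} is due to Forstneri\v c and Slapar
\cite[Theorem 1.1]{FS}. In their formulation the intermediate structures are
only required to be integrable, and when $\dim_\C X=2$ the holomorphic map is
defined on a Stein surface $X'$ related to $X$ by an orientation preserving
homeomorphism. Cieliebak and Eliashberg
\cite[Theorem 8.43 and Remark 8.44]{CE} showed that the intermediate structures
can be taken Stein and that the smooth structure need not change.

As in \cite{FS}, the new structure comes from a domain in $X$.

\begin{theorem}\label{Main2}
Under the hypotheses of Theorem \ref{Main1} there exist
\begin{itemize}
\item[(i)] a Stein open set $\Omega\subset X$ and a smooth family of maps
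$h_t\colon X\to X$ $(t\in[0,1])$ such that $h_0=id_X$, $h_t$ is a
diffeomorphism of $X$ for $t<1$, and $h_1$ is a diffeomorphism of $X$ onto
$\Omega$;
\item[(ii)] a continuous map $f'\colon\Omega\times P\to Y$, homotopic to
$f|_{\Omega\times P}$, such that $f'(\cdot,p)$ is holomorphic for every
$p\in P$.
\end{itemize}
\end{theorem}

To deduce Theorem \ref{Main1}, put $J_t=h_t^*J$ and
$\wt f(x,p)=f'(h_1(x),p)$. Each $(X,J_t)$ is biholomorphic to $X$ or to
$\Omega$, hence Stein. The maps $f(h_t(x),p)$ join $f$ to $f(h_1(x),p)$, and
the latter is homotopic to $\wt f$ by (ii). Since the Jacobian of $h_t$ never
vanishes, $h_1$ preserves the orientation, so the statement of \cite{FS} for
surfaces holds with $X'=\Omega$. Thus Theorem \ref{Main2} contains both parts
of \cite[Theorem 1.1]{FS}, together with the assertion on families.

We compare our proof with the earlier ones. In \cite{FS} the cores of the
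handles are made totally real by means of h-principles, with Casson handles in
dimension two. For a Stein source this can be avoided by taking the stable
discs of a plurisubharmonic Morse function, and by modifying this function one
disc at a time without changing its critical points. We take that scheme from
the theory of $J$-convex surroundings in \cite{CE}. Two substantial
ingredients remain, and these are what we simplify.

The first is the construction of a plurisubharmonic function with a sublevel
set which closely surrounds a domain with an attached disc
\cite{E,FK,CE}. One builds a model hypersurface in $\C^n$ from several pieces,
includes it in a foliation by such hypersurfaces, and transplants the model
after making the disc real analytic and standardizing the attaching region;
see the outline in \cite[\S\S 2--3]{CE2}. We work directly in $X$. If $\rho$ is
the given function and $r$ is the distance to the stable disc, we show that
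\emph{all} level sets of
\[
   \rho+g(r),\qquad g'(r)=\frac{A}{\sqrt{\log(1+r^2/\delta^2)}},
\]
are strongly pseudoconvex near the disc. No model and no matching of pieces is
needed. The formula is a variant of the solution $g'=(\log(r/\delta))^{-1/2}$
of Struwe's equation, which gives one of the pieces in \cite{CE,CE2}. Our
variant has a logarithmic pole along the disc, a device used along complex
subvarieties in \cite[\S 2]{FS2}.

The second is a parametric Mergelyan theorem for manifold valued maps
\cite[Theorem 4.1]{FS}, which rests on Stein neighborhoods of graphs. We
instead complexify a real analytic retraction onto $Y$. This standard
operation, performed once, makes the whole problem linear. The remaining scalar
approximation follows by the method of H\"ormander and Wermer \cite{HW},
applied on the sublevel sets that we have already constructed.

The paper \cite{FS} also treats sources which are not Stein. In that setting
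the case of a constant map is the existence theorem of Eliashberg \cite{E} or
of Gompf \cite{Go}, and applying it before Theorem \ref{Main1} gives
holomorphic representatives for those sources too. We neither use nor reprove
these existence theorems. Nor do we discuss the additions in
\cite[\S\S 6--7]{FS} on maps of maximal rank and on approximation where $f$ is
already holomorphic.

\smallskip
\emph{Organization of the paper.}
The classical results that we use are listed in \S 2, along with elementary
properties of stable discs. Thin sublevel sets are constructed in \S 3 and are
used for approximation in \S 4. Theorem \ref{Main2} is proved in \S 5.

\section{Preliminaries}
Throughout, $X$ is a Stein manifold of complex dimension $n\ge1$, and $\cH(X)$
is its algebra of holomorphic functions. For a smooth real function $u$ we set
$d^cu=-du\circ J$ and write $\cL_u(v)=dd^cu(v,Jv)$ for the Levi form. It does
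not change when $v$ is multiplied by a complex number of modulus one, and
\begin{equation}\label{chain}
 \cL_{\chi\circ u}(v)=\chi'(u)\,\cL_u(v)
      +\chi''(u)\bigl(du(v)^2+du(Jv)^2\bigr).
\end{equation}
We call $u$ \emph{level convex} at a point if $\cL_u(v)>0$ for every tangent
vector $v\ne0$ at this point with $du(v)=du(Jv)=0$. If this holds at all points
of a compact set, then by \eqref{chain} and compactness $e^{ku}$ is strongly
plurisubharmonic on that set for all large $k$.

Apart from elementary Morse theory \cite{Mi} and the stable manifold theorem,
we use the following classical facts.

\begin{itemize}
\item[(F1)] If $\rho$ is a smooth strongly plurisubharmonic exhaustion function
on $X$, then $\{\rho<c\}$ is Stein and $\{\rho\le c\}$ is $\cH(X)$-convex. A
function holomorphic near $\{\rho\le c\}$ is a uniform limit on this set of
functions in $\cH(X)$ \cite[\S 5.2]{Ho}.

\item[(F2)] Fix a K\"ahler metric on $X$ and an open set $X'\Subset X$. On
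every Stein open set $D\subset X'$, every smooth $\dbar$-closed $(0,1)$-form
$\alpha\in L^2(D)$ equals $\dbar w$ for a smooth function $w$ with
$\|w\|_{L^2(D)}\le c\|\alpha\|_{L^2(D)}$, where $c$ is independent of $D$ and
$\alpha$. (This is H\"ormander's estimate \cite[VIII.6.5]{De}, with a fixed
weight whose Levi form dominates the Ricci curvature on $\overline{X'}$.)

\item[(F3)] If $w$ is smooth on a ball $\Delta$ of small radius $t$ centered at
$x$, then
\[
  |w(x)|\le c\bigl(t^{-n}\|w\|_{L^2(\Delta)}+t\sup\nolimits_\Delta|\dbar w|\bigr),
\]
with $c$ uniform for $x$ in a compact set \cite[\S 4]{HW}.

\item[(F4)] Let $M\subset X$ be a smooth totally real submanifold and $l\ge1$.
Every $\varphi\in\cC_c^\infty(M)$ has a smooth extension to $X$, supported in a
prescribed neighborhood of $\supp\varphi$, such that
$\dbar\varphi=O(\dist(\cdot,M)^l)$ \cite[\S 4]{HW}.

\item[(F5)] Every real analytic manifold admits a closed real analytic
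embedding in some $\R^N$ \cite{G2}.
\end{itemize}

We recall the reason for (F4). By a partition of unity the question is local,
and after enlarging $M$ we may parametrize it by a map $\iota$ from a domain in
$\R^n$ to $\C^n$. Write
$\hat a(x+iy)=\sum_{|\nu|\le l}\partial^\nu a(x)(iy)^\nu/\nu!$, so that
$\dbar\hat a=O(|y|^l)$. The extension is
$\widehat{\varphi\circ\iota}\circ\hat\iota^{-1}$, cut off in the variable $y$.

\smallskip
\emph{The following notation is kept until the end of \S 4.}
Let $\rho$ be a smooth strongly plurisubharmonic Morse exhaustion function on
$X$. Assume that $0$ and $b>0$ are regular values and that $\{0<\rho<b\}$
contains at most one critical point $q$. We give $X$ the K\"ahler metric
$\langle v,v'\rangle=dd^c\rho(v,Jv')$, so that $\cL_\rho(v)=|v|^2$, and we let
$V$ be the gradient of $\rho$. The \emph{stable disc} $M$ consists of the
points of $\{\rho\ge0\}$ whose forward $V$-trajectory tends to $q$. It is a
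smooth compact disc (possibly a point), tangent to $V$, with
$\partial M=M\cap\{\rho=0\}$. Set
\[
    W=\{\rho\le0\},\qquad K=W\cup M,\qquad r=\dist(\cdot,M).
\]
If there is no critical point $q$, we put $M=\emptyset$ and $r=+\infty$.

The next lemma is standard; see \cite{CE}.

\begin{lemma}\label{isotropic}
The spaces $T_xM$ and $J(T_xM)$ are orthogonal for every $x\in M$. In
particular, $M$ is totally real.
\end{lemma}

\begin{proof}
Let $\lambda=d^c\rho$. The definition of $V$ says that
$d\lambda(V,\cdot)=\lambda$. Hence $\lambda(V)=0$, and by Cartan's formula the
flow $\phi_t$ of $V$ satisfies $\phi_t^*\lambda=e^t\lambda$. For $v\in TM$ we
have $d\phi_t(v)\to0$ as $t\to+\infty$, because $q$ is a hyperbolic sink of
$V|_M$. Letting $t\to+\infty$ in $\lambda(v)=e^{-t}\lambda(d\phi_t(v))$ gives
$\lambda|_{TM}=0$. Thus $\langle Jv,v'\rangle=d\lambda(v,v')=0$ for
$v,v'\in T_xM$.
\end{proof}

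Suppose that $M\neq\emptyset$ and fix $\sigma\in(0,\rho(q))$. For small
$r_0>0$ the set $\{r\le r_0\}$ lies in $\{\rho<b\}$, and the compact set
\[
     Z=\{\rho\ge\sigma,\ r\le r_0\}
\]
lies in a tubular neighborhood of $M\setminus\partial M$ on which $r^2$ is
smooth. Parallel transport along the normal geodesics extends $TM$ to a smooth
subbundle $E$ of $TX$ over this neighborhood. Let $\Pi$ be the orthogonal
projection onto $E^\perp$. Off $M$, the unit vector $\nabla r$ lies in
$E^\perp$. Since $J$ is parallel, Lemma \ref{isotropic} gives
$JE\subset E^\perp$. Hence $|\Pi Jv|\ge|v-\Pi v|$, that is,
\begin{equation}\label{real}
     |\Pi v|^2+|\Pi Jv|^2\ge|v|^2 .
\end{equation}
At points of $M$ we have $\Pi V=0$, and the real Hessian of $r^2/2$ is
$|\Pi v|^2$. By smoothness there is a constant $C\ge1$ such that on $Z$
\begin{equation}\label{basic}
 |V|\le C,\qquad |\Pi V|\le Cr,\qquad
 \cL_{r^2/2}(v)\ge|\Pi v|^2+|\Pi Jv|^2-Cr|v|^2 .
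\end{equation}
We may decrease $r_0$ without changing $C$.

\begin{lemma}\label{repel}
There is an open neighborhood $O$ of $q$ such that $dr(V)\ge0$ on
$O\setminus M$.
\end{lemma}

\begin{proof}
The function $\kappa=d(r^2/2)(V)=r\langle\nabla r,\Pi V\rangle$ is smooth and
is $O(r^2)$. In real coordinates $(x,y)$ near $q$ with $M=\{y=0\}$ we can
therefore write $\kappa=\sum\kappa_{ij}(x,y)y_iy_j$, with $(\kappa_{ij})$
continuous and symmetric. Let $H$ be the Hessian of $\rho$ at $q$, viewed as a
symmetric operator. Its negative and positive spectral subspaces are $E_q$ and
$E_q^\perp$. In normal coordinates $z$ at $q$ we have $V=Hz+O(|z|^2)$ and
$r^2=|\Pi_qz|^2+O(|z|^3)$, so
$\kappa=\langle H\Pi_qz,\Pi_qz\rangle+O(|z|^3)$. Hence $(\kappa_{ij})$ is
positive definite at $q$, and therefore near $q$.
\end{proof}

\section{Thin sublevel sets around a stable disc}
The following estimate is the main point of the paper. Put $A=2C$.

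\begin{lemma}\label{Levi}
Assume that $r_0<1/(8A^5)$. If a smooth function $g$ on $(0,+\infty)$ satisfies
\begin{equation}\label{ODE}
   g'(t)\ge0,\qquad g''(t)\ge-\frac{g'(t)^3}{A^2t}-\frac12
   \qquad(0<t\le r_0),
\end{equation}
then $u=\rho+g(r)$ is level convex at every point of $Z\setminus M$.
\end{lemma}

\begin{proof}
Let $v$ be a unit vector with $du(v)=du(Jv)=0$. After multiplying $v$ by a
complex number of modulus one we may assume that $dr(Jv)=0$. Set
\[
    a=dr(v),\qquad Q=|\Pi v|^2+|\Pi Jv|^2-a^2 .
\]
We have $|a|\le|\Pi v|\le1$. Together with \eqref{real}, \eqref{basic} and the
identity $\cL_{r^2/2}(v)=r\cL_r(v)+a^2$, this gives
\[
    Q\ge|\Pi Jv|^2,\qquad Q+a^2\ge1,\qquad \cL_r(v)\ge Q/r-C .
\]
The equation $du(v)=0$ reads
\[
  -g'a=\langle V,v\rangle
      =\langle J(V-\Pi V),Jv\rangle+\langle\Pi V,v\rangle .
\]
Since $J(V-\Pi V)\in JE\subset E^\perp$, we get $g'|a|\le C(|\Pi Jv|+r)$, and
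hence
\begin{equation}\label{key}
    (g'a)^2\le\tfrac12A^2(Q+r^2).
\end{equation}
By \eqref{chain}, \eqref{ODE} and \eqref{key},
\begin{align*}
 \cL_u(v)&=1+g'\cL_r(v)+g''a^2\\
   &\ge\frac12+g'\Bigl(\frac Qr-C-\frac{Q+r^2}{2r}\Bigr)
    \ \ge\ \frac12+g'\Bigl(\frac{Q}{2r}-A\Bigr).
\end{align*}
Suppose that $\cL_u(v)\le0$. Then $Q\le2Ar$ and $g'\ge1/(2A)$, so \eqref{key}
gives $a^2\le2A^4(Q+r^2)\le6A^5r$. It follows that
$1\le Q+a^2\le8A^5r<1$, a contradiction.
\end{proof}

\begin{proposition}\label{thin}
For every $\sigma>0$ there is an integer $m\ge1$ with the following property.
For every sufficiently small $s>0$ there is a smooth strongly plurisubharmonic
Morse exhaustion function $\wt\rho\ge\rho$ on $X$ such that
\begin{itemize}
\item[(i)] $\wt\rho=\rho<b$ at all points at distance less than $s^m$ from $K$;
\item[(ii)] $\{\wt\rho\le b\}\subset\{\rho<3\sigma\}\cup\{r<s\}$;
\item[(iii)] $\wt\rho$ has the same critical points as $\rho$, and each set
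$\{\rho\le c\}$ with $c\ge b$ is a sublevel set of $\wt\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to treat small $\sigma$, so we assume that $\sigma<b$, and that
$\sigma<\rho(q)$ if $q$ exists. Fix $m\ge1+2b/\sigma$. If $M=\emptyset$, put
$u=\rho$ and go to Step 2.

\emph{Step 1: the function $u$.}
Take $O$ from Lemma \ref{repel} and decrease $r_0$ so that
\[
  r_0<\frac1{8A^5},\qquad Ar_0\le\frac\sigma2,\qquad
  A^2r_0\le|V|^2\ \text{ on }\{\sigma\le\rho\le b\}\setminus O .
\]
Fix a smooth function $\theta\colon[0,+\infty)\to[0,1]$ which equals $1$ on
$[0,r_0/2]$ and $0$ on $[r_0,+\infty)$. Given $s\in(0,r_0/2)$, define
$\delta>0$ by $A\delta\log(1/s)=\sigma/2$. Then $\delta\to0$ as $s\to0$, and we
assume that $\delta\le r_0$. Set
\[
   \gamma(t)=\frac{A}{\sqrt{\log(1+t^2/\delta^2)}},\qquad
   g(t)=-\int_t^{\infty}\theta(\tau)\gamma(\tau)\,d\tau,\qquad
   u=\rho+g(r).
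\]
We have
\[
   \gamma'(t)=-\frac{\gamma(t)^3}{A^2}\,\frac{t}{\delta^2+t^2}
      \ge-\frac{\gamma(t)^3}{A^2t},
\]
so \eqref{ODE} holds on $(0,r_0/2]$. For small $s$ it also holds on
$[r_0/2,r_0]$, where $g''\to0$ uniformly as $\delta\to0$.

The inequalities $y/(1+y)\le\log(1+y)\le y$ give
\begin{equation}\label{gamma}
     A\delta/t\le\gamma(t)\le A+A\delta/t .
\end{equation}
Integrating, we find that $g(0)=-\infty$ and
\begin{equation}\label{values}
\begin{aligned}
   g(s)&\ge-Ar_0-A\delta\log(1/s)\ge-\sigma,\\
   g(s^m)&\le-\int_{s^m}^s\frac{A\delta}{t}\,dt=-(m-1)\frac\sigma2\le-b .
\end{aligned}
\end{equation}
Thus $u\colon X\to[-\infty,+\infty)$ is continuous, $u\le\rho$, and $u=\rho$ on
the open set $\{r>r_0\}$, which contains $\{\rho\ge b\}$. Each point of
$\{u\ge\sigma\}$ lies in this open set or in $Z\setminus M$. By Lemma
\ref{Levi}, $u$ is smooth near $\{u\ge\sigma\}$ and level convex on it.
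Moreover,
\begin{equation}\label{monotone}
     du(V)\ge0\quad\text{on }\{u\ge\sigma\}.
\end{equation}
This is clear where $r>r_0$. On $Z\setminus M$ we have
$du(V)=|V|^2+g'(r)\,dr(V)$. The last term is nonnegative in $O$, while outside
$O$ its modulus is at most $(A+A\delta/r)Cr\le A^2r_0\le|V|^2$ by \eqref{basic}
and \eqref{gamma}.

\emph{Step 2: the function $\wt\rho$.}
Fix a smooth convex function $\beta$ on $\R$ which vanishes on $(-\infty,1]$
and is positive on $(1,+\infty)$. Put
\[
     \wt\rho=\rho+\chi(u),\qquad \chi(t)=\beta\bigl(e^{k(t-\sigma)}\bigr),
\]
where $k$ is so large that $\chi(2\sigma)>b$ and $e^{ku}$ is plurisubharmonic
on the compact set $\{u\ge\sigma,\ \rho\le b\}$. The term $\chi(u)$ vanishes on
the open set $\{u<\sigma\}$ and equals $\chi(\rho)$ near $\{\rho\ge b\}$. It is
therefore smooth and, by \eqref{chain}, plurisubharmonic on all of $X$. Hence
$\wt\rho\ge\rho$ is a strongly plurisubharmonic exhaustion function.

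Where $r<s^m$ we have $\rho<b$, and so $u<0$ by \eqref{values}. At distance
less than $s^m$ from $W$ we have $u\le\rho<\sigma$ if $s$ is small. This proves
(i). Where $\rho\ge3\sigma$ and $r\ge s$, \eqref{values} gives $u\ge2\sigma$,
and so $\wt\rho>b$. This proves (ii).

By \eqref{monotone} we have $d\wt\rho(V)\ge|V|^2$, so no new critical points
appear. Each critical point of $\rho$ lies in $K$ or in $\{\rho>b\}$. Near it
$\wt\rho$ equals $\rho$ or $\rho+\chi(\rho)$, so it remains a nondegenerate
critical point. Finally, $\wt\rho\le\rho+\chi(\rho)$, with equality on
$\{\rho\ge b\}$. Hence $\{\rho\le c\}=\{\wt\rho\le c+\chi(c)\}$ for $c\ge b$,
which proves (iii).
\end{proof}

\section{Holomorphic approximation across a handle}
Along $M$, the sublevel sets just constructed lie between tubes of radii $s^m$
and $s$. This is what the argument of H\"ormander and Wermer \cite{HW}
requires. Let $B$ be a complex Banach space.

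\begin{lemma}\label{approx}
Every continuous map $\varphi\colon K\to B$ which vanishes on $W$ is a uniform
limit on $K$ of holomorphic maps $X\to B$.
\end{lemma}

\begin{proof}
Take a finite smooth partition of unity $\{\tau_i\}$ on $K$ with small
supports, and points $x_i\in\supp\tau_i$, chosen in $W$ whenever possible. Then
$\sum\tau_i\,\varphi(x_i)$ is uniformly close to $\varphi$, and only functions
$\tau_i$ supported in $M\setminus W$ contribute to this sum. We may therefore
assume that $B=\C$ and $\varphi\in\cC_c^\infty(M\setminus W)$.

Choose $\sigma>0$ with $\supp\varphi\subset\{\rho>3\sigma\}$, and take $m$ from
Proposition \ref{thin}. By Lemma \ref{isotropic} and (F4), $\varphi$ extends to
a smooth function on $X$, supported in $\{\rho>3\sigma\}$, with
$\dbar\varphi=O(r^{mn+1})$.

For small $s$ let $\wt\rho$ be given by Proposition \ref{thin}, and consider
the Stein open set $D=\{\wt\rho<b\}\subset\{\rho<b\}$. By (ii) we have
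$\sup_D|\dbar\varphi|=O(s^{mn+1})$. By (F2) there is a smooth function $w$ on
$D$ with $\dbar w=\dbar\varphi$ and $\|w\|_{L^2(D)}=O(s^{mn+1})$. By (i), $D$
contains the ball of radius $s^m$ about each point of $K$, so (F3) gives
$\sup_K|w|=O(s)$. All these bounds are uniform in $s$. The function $\varphi-w$
is holomorphic on $D$, and by (F1) it is a uniform limit on $K$ of functions in
$\cH(X)$. It remains to let $s\to0$.
\end{proof}

\begin{lemma}\label{step}
Let $\Phi\colon X\to B$ and $\e\colon X\to(0,+\infty)$ be continuous, and let
$F\colon X\to B$ be a holomorphic map with $\|F-\Phi\|<\e$ on $W$. Given
$\eta>0$, there are a function $\wt\rho$ as in Proposition \ref{thin} and a
holomorphic map $\wt F\colon X\to B$ such that
\[
   \|\wt F-F\|<\eta\ \text{ on }W,\qquad
   \|\wt F-\Phi\|<\e\ \text{ on }\{\wt\rho\le b\}.
\]
\end{lemma}

\begin{proof}
Choose a continuous function $\tau\colon X\to[0,1]$ which equals $0$ on $W$ and
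$1$ on the closed set $\{\|F-\Phi\|\ge\e\}$. The map $\varphi=\tau(\Phi-F)$
vanishes on $W$, and
\[
    \|F+\varphi-\Phi\|=(1-\tau)\|F-\Phi\|<\e\quad\text{on }X .
\]
Let $\wt F=F+G$, where $G\colon X\to B$ is a holomorphic map close to $\varphi$
on $K$ (Lemma \ref{approx}). If the approximation is good enough, then
$\|G\|<\eta$ on $W$ and the open set $\{\|\wt F-\Phi\|<\e\}$ contains $K$. This
open set contains $\{\rho<3\sigma\}\cup\{r<s\}$ for all small $\sigma$ and $s$,
so Proposition \ref{thin} provides $\wt\rho$.
\end{proof}

\section{Proof of the main theorem}
We first treat maps to a Banach space, with a prescribed pointwise error.

\begin{theorem}\label{linear}
Let $X$ be a Stein manifold, $B$ a complex Banach space, and let
$\Phi\colon X\to B$ and $\e\colon X\to(0,+\infty)$ be continuous. There exist
$\Omega$ and $h_t$ as in Theorem \ref{Main2} (i) and a holomorphic map
$F\colon\Omega\to B$ such that $\|F-\Phi\|\le\e$ on $\Omega$.
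\end{theorem}

\begin{proof}
Choose a strongly plurisubharmonic Morse exhaustion function $\rho_0$ on $X$
whose critical points lie on distinct levels. Choose regular values
$c_0<c_1<\cdots$ tending to $+\infty$, with $c_0<\min\rho_0<c_1$ and with at
most one critical value between consecutive ones. Set $X_j=\{\rho_0\le c_j\}$.

Starting from $W_0=\emptyset$ and $F_0=0$, we construct strongly
plurisubharmonic Morse exhaustion functions $\rho_j$ with the same critical
points as $\rho_0$, compact sets $W_j\subset X_j$, and holomorphic maps
$F_j\colon X\to B$ such that
\begin{itemize}
\item[(a)] $W_j$ and all $X_i$ with $i\ge j$ are regular sublevel sets of
$\rho_j$, and $X_j\setminus W_j$ contains no critical point;
\item[(b)] $\|F_j-\Phi\|<\e$ on $W_j$;
\item[(c)] for $j\ge1$ we have $W_{j-1}\subset\Int W_j$, and
$\|F_j-F_{j-1}\|<2^{-j}$ on $W_{j-1}$.
\end{itemize}
Suppose that this has been done for $j-1$. After adding a constant to
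$\rho_{j-1}$ we can write $W_{j-1}=\{\rho_{j-1}\le0\}$ and
$X_j=\{\rho_{j-1}\le b\}$, and at most one critical point lies between these
two levels. Apply Lemma \ref{step} to $\rho_{j-1}$ and $F_{j-1}$ with
$\eta=2^{-j}$, and put $\rho_j=\wt\rho$, $F_j=\wt F$ and
$W_j=\{\wt\rho\le b\}\subset X_j$. By Proposition \ref{thin} (i), the interior
of $W_j$ contains $K$, hence it contains $W_{j-1}$ and all critical points in
$X_j$. Conditions (a)--(c) now follow from Proposition \ref{thin} (iii) and
Lemma \ref{step}.

The set $\Omega=\bigcup_jW_j$ is open by (c). It is Stein, because each of its
compact subsets lies in some $W_j$, and $W_j$ is $\cH(X)$-convex by (F1). By
(b) and (c), the maps $F_j$ converge locally uniformly on $\Omega$ to a
holomorphic map $F$ with $\|F-\Phi\|\le\e$.

It remains to find $h_t$. For $j\ge1$ the compact set $X_j\setminus\Int W_j$ is
the region between two levels of $\rho_j$. It contains no critical point and
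lies in the open set $(\Int X_{j+1})\setminus W_{j-1}$. The flow of a suitable
multiple of the gradient of $\rho_j$ \cite[Theorem 3.1]{Mi} gives a diffeotopy
$\psi_{j,t}$ $(t\in[0,1])$ of $X$, supported in this open set, with
$\psi_{j,0}=id_X$ and $\psi_{j,1}(X_j)=W_j$. We take it independent of $t$ near
$t=0$ and near $t=1$.

Put $H_0=id_X$ and $H_j=\psi_{j,1}\circ H_{j-1}$. The diffeomorphism $H_{j-1}$
is the identity outside $X_j$, so it maps $X_j$ onto itself, and hence
$H_j(X_j)=W_j$. Define $h_t$ for $0\le t<1$ by running through the diffeotopy
$\psi_{j,\cdot}\circ H_{j-1}$ during the time interval
$[1-2^{1-j},1-2^{-j}]$. Since $\psi_{i,\cdot}$ fixes $W_j$ pointwise for
$i>j$, we have
\[
     h_t=H_j\ \text{ on }X_j\qquad\text{for }1-2^{-j}\le t<1 .
\]
Therefore $h_t$ extends smoothly to $t=1$, with $h_1=H_j$ on $X_j$ for every
$j$. In particular, $h_1$ is a diffeomorphism of $X$ onto
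$\bigcup_jW_j=\Omega$.
\end{proof}

To pass to a general target $Y$, we use (F5) to regard its underlying real
analytic manifold as a closed submanifold of $\R^N\subset\C^N$. This inclusion
is not holomorphic, but it has a holomorphic left inverse.

\begin{lemma}\label{retraction}
There are an open neighborhood $U$ of $Y$ in $\C^N$ and a map
$\pi\colon U\to Y$, holomorphic for the given complex structure on $Y$, such
that $\pi(y)=y$ for all $y\in Y$.
\end{lemma}

\begin{proof}
The nearest point projection $\pi_0$ onto $Y$ is real analytic on a
neighborhood of $Y$ in $\R^N$. Let $\zeta$ be a holomorphic chart of $Y$ near a
point $y$. The Taylor series of $\zeta\circ\pi_0$ at $y$ converges on a small
ball $U_y\subset\C^N$ centered at $y$, and its sum takes values in the range of
$\zeta$. Composing with $\zeta^{-1}$ gives a holomorphic map
$\pi_y\colon U_y\to Y$ which equals $\pi_0$ on $U_y\cap\R^N$. A nonempty
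intersection of two such balls is convex and invariant under conjugation, so it
meets $\R^N$. By the identity principle the maps $\pi_y$ agree on overlaps, and
they define $\pi$ on $U=\bigcup_yU_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $Y\subset U\subset\C^N$ and $\pi$ be as in Lemma \ref{retraction}, and let
$B=\cC(P,\C^N)$ with the supremum norm. Since $P$ is compact,
$\Phi(x)=f(x,\cdot)$ defines a continuous map $X\to B$, and the function
\[
   \e(x)=\tfrac12\min\Bigl\{1,\ \min_{p\in P}
       \dist\bigl(f(x,p),\C^N\setminus U\bigr)\Bigr\}
\]
is continuous and positive. Take $\Omega$, $h_t$ and $F$ from Theorem
\ref{linear}. For $x\in\Omega$ and $p\in P$ the segment from $f(x,p)$ to
$F(x)(p)$ lies in $U$. Hence
\[
    f_t(x,p)=\pi\bigl((1-t)f(x,p)+tF(x)(p)\bigr),\qquad t\in[0,1],
\]
is a homotopy of continuous maps $\Omega\times P\to Y$. It begins at
$f|_{\Omega\times P}$ and ends at the map $f'(x,p)=\pi(F(x)(p))$, which is
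holomorphic in $x$.
\end{proof}

\end{document}
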